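\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
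\newcommand{\cS}{\mathcal{S}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lk}{\mathrm{L}_k}
\newcommand{\Rk}{\mathrm{R}_k}
\DeclareMathOperator*{\colim}{colim}

\title{$\mathbb{E}_n$-algebras in $m$-categories via truncated monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short simplicial proof of Liu's theorem on the connectivity of $\bA_{k_1}\otimes\cdots\otimes\bA_{k_n}\to\bE_n$. We model $\bA_k$-algebras by $k$-truncated Segal objects and read the bound off the shuffle decomposition of a product of simplices. Neither the Blakers--Massey theorem nor the theory of coherent $\infty$-operads is needed.
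\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\bA_k$-space in the sense of Stasheff \cite{St} has a unital multiplication together with its associativity homotopies in at most $k$ variables. The corresponding $\infty$-operads form a filtration
\[
\bE_0=\bA_1\to\bA_2\to\cdots\to\bA_\infty=\bE_1 .
\]
By the additivity theorem $\bE_1^{\otimes n}\simeq\bE_n$ of Dunn \cite{Dunn} and Lurie \cite[Theorem 5.1.2.2]{HA}, tensoring $n$ copies of it gives a filtration of $\bE_n$. To construct $\bE_n$-algebras in an $m$-category, one wants to know how early this filtration can be stopped. Call a map of reduced $\infty$-operads a \emph{$d$-equivalence} if it is an equivalence on the $d$-truncations of all spaces of operations. The main theorem of \cite{Liu} answers the question.

\begin{maintheorem}[Liu]\label{thm:A}
Let $1\le k_1,\dots,k_n\le\infty$, and suppose that their least value $k_{\min}$ occurs $r$ times. Then
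\[
\bA_{k_1}\otimes\cdots\otimes\bA_{k_n}\to\bE_n
\]
is an $(nk_{\min}-2-r)$-equivalence.
\end{maintheorem}

We give a simpler proof. It also yields the two supplementary estimates in the full statement of \cite[\S5]{Liu}, one of which needs a correction by one; see Theorem~\ref{thm:main} and Remark~\ref{rem:compare}.

The proof in \cite{Liu} first establishes a cubical Blakers--Massey theorem for algebras over a coherent $\infty$-operad, by an induction on \v Cech nerves that starts from the dual Blakers--Massey theorem and from results of Schlank and Yanovski \cite{SY}. This applies to $\bE_n$, by Lurie's coherence theorem, but not to $\bA_k$. The estimate is therefore transported to tensor products of the $\bA_k$ by a second induction, which alternates with the theorem itself. Each step uses a factorization system on $\infty$-operads and the connectivity of $\bA_k\to\bE_1$. Our proof uses none of these results. It treats $\bA_k$ directly, and in the same way for finite and infinite $k$.

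\medskip
\textbf{The Eckmann--Hilton argument for truncated monoids.}
Let $\cC$ be a pointed complete $\infty$-category, and let $\Mon_k(\cC)$ consist of the functors $X\colon\Delta_{\le k}^{\op}\to\cC$ with $X_q\simeq X_1^q$. These are the $\bA_k$-algebras in $\cC$ (Proposition~\ref{prop:model}). Adapting a definition from \cite{Liu}, we call $\cC$ \emph{$\ell$-wise $d$-connected} if, in every product of more than $\ell$ objects, the inclusion of the fat wedge is left orthogonal to $d$-truncated maps. This always holds for $d=-2$. We prove two statements.

\begin{maintheorem}[Theorem~\ref{thm:EH}]\label{thm:B}
If $\cC$ is $\ell$-wise $d$-connected, then $\Mon_k(\cC)$ is $\ell$-wise $(d+\min(k-1,\ell))$-connected.
\end{maintheorem}

\begin{maintheorem}[Theorem~\ref{thm:extend}]\label{thm:C}
If $\cC$ is a $k$-wise $d$-connected $(d+k)$-category, then $\Mon_\infty(\cC)\to\Mon_k(\cC)$ is an equivalence.
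\end{maintheorem}

Theorem~\ref{thm:A} follows by adding up the contributions $\min(k_i-1,k_{\min})$ of the $n$ factors.

The reason for Theorem~\ref{thm:B} is the following. A monoid is built from the point by attaching simplices of positive dimension, so a product of $p$ monoids is built from its fat wedge by attaching products of $p$ such simplices. Relative to its boundary, such a product consists of inner horns and one cell of dimension at least $p$. A $k$-truncated monoid fills inner horns of dimension at most $k$ uniquely, and all that it sees of the other horns is cells of dimension $k$. So only cells of dimension at least $\min(k,p)$ count.

\medskip
\textbf{Related work.}
From \cite{Liu} we keep the notion of $\ell$-wise connectivity and the plan of changing one tensor factor at a time. Testing maps of $\infty$-operads by lifting problems in Cartesian $\infty$-categories is the method of \cite{SY}. Theorem~\ref{thm:C} is a simplicial form of Stasheff's obstruction theory; operadic forms are in \cite{GW} and \cite{Wil}. Lurie uses truncated semisimplicial objects for nonunital $\bA_k$-algebras \cite[\S4.1.4]{HA}, and Barkan studies arity restricted monoids in general \cite{Bar}. The shuffle filtration is classical (see \cite{Joy}), and the untruncated connectivity estimate for products of simplices appears in \cite[Tags 06Y4, 06Y5]{Ker}. Our contribution is to truncate that filtration and apply it to $\bA_k$-algebras. We do not reprove the more general Eckmann--Hilton and Blakers--Massey theorems of \cite{Liu}.

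\medskip
\textbf{Outline:}
Section~\ref{sec:conn} fixes conventions. Section~\ref{sec:mon} describes the matching and latching maps of a truncated monoid. In Section~\ref{sec:EH} we prove Theorems~\ref{thm:B} and~\ref{thm:C} and compare truncated monoids with the definition of $\bA_k$ used in \cite{Liu}. Section~\ref{sec:main} deduces Theorem~\ref{thm:A}.

\section{Truncatedness and connectedness}\label{sec:conn}

\subsection{For morphisms and $\infty$-operads}

A morphism $f$ is \emph{$d$-truncated} if $\Hom(Z,f)$ has $d$-truncated fibers for every object $Z$. For $d\le-2$ we take this to mean that $f$ is an equivalence. Such morphisms are closed under composition and base change, and are preserved by left exact functors \cite[\S5.5.6]{HTT}. An \emph{$m$-category} is an $\infty$-category with $(m-1)$-truncated mapping spaces.

\begin{observation}\label{obs:section}
If $g$ is $d$-truncated and $gs$ is an equivalence, then $s$ is $(d-1)$-truncated, since it is a base change of the diagonal of $g$.
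\end{observation}

An $\infty$-operad is \emph{unital} if its spaces of nullary operations are contractible, and \emph{reduced} if in addition its underlying $\infty$-category is the point. Unless we say otherwise, algebras are taken with respect to the Cartesian product. We use the following formal properties, for which see \cite[\S\S2.3.1, 3.2.4]{HA} and \cite{SY}. Reduced $\infty$-operads are closed under $\otimes$. There is a natural equivalence $\Alg_{\cO\otimes\cO'}(\cE)\simeq\Alg_\cO(\Alg_{\cO'}(\cE))$. If $\cO$ is unital, then $\Alg_\cO(\cE)\simeq\Alg_\cO(\cE_*)$, where $\cE_*$ denotes pointed objects.

Let $\cS_{\le D}$ be the $(D+1)$-category of $D$-truncated spaces.

\begin{lemma}[{cf.\ \cite[Proposition 3.2.6]{SY}}]\label{lem:detect}
Let $D\ge0$. A map $\cO\to\cO'$ of reduced $\infty$-operads is a $D$-equivalence if $\Alg_{\cO'}(\cS_{\le D})\to\Alg_\cO(\cS_{\le D})$ is an equivalence.
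\end{lemma}

\begin{proof}
The hypothesis implies that the map from the free $\cO$-algebra to the free $\cO'$-algebra on the set $\underline p=\{1,\dots,p\}$ is an equivalence. The former is $\coprod_q\tau_{\le D}\big((\cO(q)\times\underline p^{\,q})_{h\Sigma_q}\big)$ by \cite[Example 3.1.3.14]{HA}, and likewise for the latter. On the summands in which each generator occurs once, the map is $\tau_{\le D}\cO(p)\to\tau_{\le D}\cO'(p)$.
\end{proof}

\subsection{For fat wedges}

From now on $\cC$ is a pointed complete $\infty$-category. We regard it as a full subcategory, closed under limits, of the $\infty$-category $\cP$ of presheaves on $\cC$, enlarging the universe if necessary. Products in $\cP$ preserve colimits in each variable.

We write $u\boxdot v$ for the pushout product with respect to $\times$, and $u\perp f$ if every square from $u$ to $f$ has a contractible space of lifts. For fixed $v$ and $f$, the class of $u$ with $u\boxdot v\perp f$ is closed under pushouts and sequential composition.

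For $X_1,\dots,X_p\in\cC$, the \emph{fat wedge inclusion with $p$ factors} is the map in $\cP$
\[
(*\to X_1)\boxdot\cdots\boxdot(*\to X_p)\colon\ \colim_{I\subsetneq\underline p}\,\prod_{i\in I}X_i\longrightarrow\prod_{i=1}^pX_i .
\]
A pushout product of fat wedge inclusions is again one, and the numbers of factors add.

\begin{definition}\label{def:wise}
Let $\ell\ge1$ and $d\ge-2$ be integers. We say that $\cC$ is \emph{$\ell$-wise $d$-connected} if $w\perp f$ for every fat wedge inclusion $w$ with more than $\ell$ factors and every $d$-truncated morphism $f$ of $\cC$.
\end{definition}

The condition $w\perp f$ involves only mapping spaces of $\cC$. To test it, we may therefore form the colimit in any finitely cocomplete $\infty$-category that contains $\cC$ as a full subcategory closed under finite products.

\section{Truncated monoids}\label{sec:mon}

\subsection{Recollection on horns and shuffles}

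Let $b_q\colon\partial\Delta^q\to\Delta^q$ be the boundary inclusion, and let $\Sp^q\subset\Delta^q$ be the spine, the union of the edges $\{i-1,i\}$. To \emph{attach} an inner horn of dimension $q$ is to form a pushout of $\Lambda^q_i\to\Delta^q$ with $0<i<q$. For $\{0,q\}\subset T\subset[q]$, let $\Lambda^q(T)$ be the union of the faces of $\Delta^q$ whose vertex sets do not contain $T$.

\begin{lemma}\label{lem:horn}
Let $0<i<q$. Then $\Lambda^q_i$ is obtained by attaching inner horns of dimension less than $q$ to either of the following:
\begin{enumerate}
\item $\Lambda^q(T)$, provided that $i\notin T$;
\item $\Sp^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the faces $U$ with $T\cup\{i\}\subset U\subsetneq[q]$ in order of increasing size. When $U$ is added, its only missing proper face is $U\setminus\{i\}$, and $i$ is an inner vertex of $U$.

For (2), add the faces $\{a,a+1,\dots,a+c\}$ with $2\le c<q$ in order of increasing $c$. Each is glued along $\Lambda^c(\{0,c\})$, so by (1) it is added by attaching inner horns of dimension at most $c$. The result is $\Lambda^q(\{0,q\})$, and (1) applies once more.
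\end{proof}

\begin{lemma}\label{lem:shuffle}
Let $q_1,\dots,q_p\ge1$ have sum $q$. Then $b_{q_1}\boxdot\cdots\boxdot b_{q_p}$ is a finite composite of pushouts of inner horn inclusions and of $b_q$.
\end{lemma}

\begin{proof}
This map is the inclusion $\partial P\subset P=\Delta^{q_1}\times\cdots\times\Delta^{q_p}$, where $\partial P$ consists of the simplices that fail to surject onto some factor. The maximal simplices of $P$ are the lattice paths of length $q$. Encode a path by the word $s=s_1\cdots s_q$, where $s_i$ is the coordinate raised at step $i$, and add the paths to $\partial P$ in lexicographic order. We claim that $s$ is glued along $\Lambda^q(T)$, where
\[
T=\{0,q\}\cup\{\,0<i<q : s_i\ge s_{i+1}\}.
\]

Consider a face of $s$ that omits a vertex $i\in T$. If $i\in\{0,q\}$ or $s_i=s_{i+1}$, it misses a value of some coordinate and so lies in $\partial P$. If $s_i>s_{i+1}$, it lies in the earlier path obtained by exchanging these two letters.

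Now consider a face that contains $T$. Between consecutive elements of $T$ the letters strictly increase, so no value of any coordinate is skipped, and the face is not in $\partial P$. Any other path containing it arises by permuting letters within these increasing runs, and so comes later. This proves the claim.

If $T=[q]$, then $\Lambda^q(T)=\partial\Delta^q$. Otherwise Lemma~\ref{lem:horn}(1) shows that $s$ is added by attaching inner horns.
\end{proof}

\subsection{Matching maps}

\begin{definition}
For $1\le k\le\infty$, let $\Mon_k(\cC)\subset\Fun(\Delta_{\le k}^{\op},\cC)$ be the full subcategory of those $X$ whose Segal maps $X_q\to X_1^q$ are equivalences for all $[q]\in\Delta_{\le k}$. In particular $X_0\simeq*$.
\end{definition}

This $\infty$-category is again pointed and complete, with limits computed degreewise. It is an $m$-category if $\cC$ is.

For $X\in\Mon_k(\cC)$ and a simplicial set $K$, let $X(K)$ be the limit of the $X_j$ over all maps $\Delta^j\to K$ with $j\le k$. It depends only on the $k$-skeleton of $K$. We have $X(\Delta^q)=X_q$ for $q\le k$, and $X(-)$ takes pushouts along monomorphisms to pullbacks. For a monomorphism $u\colon K\to K'$ and a morphism $f\colon Y\to Z$ of $\Mon_k(\cC)$, consider the morphism of $\cC$
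\[
f^u\colon Y(K')\to Y(K)\times_{Z(K)}Z(K').
\]
If $u'$ is a pushout of $u$, then $f^{u'}$ is a base change of $f^u$. For a composite $vu$, the map $f^{vu}$ is $f^v$ followed by a base change of $f^u$.

\begin{observation}\label{obs:horn}
For $0<i<q\le k+1$ the map $X(\Lambda^q_i)\to X(\Sp^q)=X_1^q$ is an equivalence, and for $q\le k$ so is $X(\Delta^q)\to X(\Lambda^q_i)$. This follows by induction on $q$: the first assertion comes from Lemma~\ref{lem:horn}(2) and the second in lower dimensions, and the second comes from the first and the Segal condition.
\end{observation}

\begin{proposition}\label{prop:matching}
Let $f$ be a $t$-truncated morphism of $\Mon_k(\cC)$.
\begin{enumerate}
\item For $q\ge1$, the map $f^{b_q}$ is $(t-q+1)$-truncated.
\item For every inner horn inclusion $h$, the map $f^h$ is $(t-k+1)$-truncated.
\item For $u=b_{q_1}\boxdot\cdots\boxdot b_{q_p}$ with all $q_j\ge1$, the map $f^u$ is $(t-\min(k,p)+1)$-truncated.
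\end{enumerate}
\end{proposition}

\begin{proof}
An inner horn inclusion $h$ of dimension $q$ is a pushout of $b_{q-1}$ followed by $b_q$. Hence $f^h=g\circ f^{b_q}$, where $g$ is a base change of $f^{b_{q-1}}$. If $q\le k$, then $f^h$ is an equivalence by Observation~\ref{obs:horn}. If $q>k$, then $f^{b_q}$ is an equivalence, because $b_q$ is an isomorphism on $k$-skeleta.

We prove (1) by induction on $q$. The map $f^{b_1}=f_1$ is $t$-truncated. For $2\le q\le k$ the map $g$ is $(t-q+2)$-truncated, and Observation~\ref{obs:section} applies. For $q>k$ there is nothing to prove.

In (2) we may assume $q>k$. Then $f^h\simeq g$ is $(t-q+2)$-truncated by (1), and $t-q+2\le t-k+1$.

Part (3) follows from (1), (2) and Lemma~\ref{lem:shuffle}, since $q_1+\cdots+q_p\ge p$.
\end{proof}

\subsection{Latching maps}

Let $X\in\Mon_k(\cC)$, and let $q$ be an integer with $1\le q\le k+1$. The latching object $L_qX\in\cP$ is the colimit of the $X_j$ over the surjections $[q]\to[j]$ with $j<q$.

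\begin{observation}\label{obs:latching}
The canonical map $L_qX\to X(\Sp^q)=X_1^q$ is a fat wedge inclusion with $q$ factors. Indeed, a surjection out of $[q]$ is determined by the set $I\subset\underline q$ of edges of the spine that it does not collapse. Restriction to the images of these $q$ edges identifies the corresponding term of the colimit, naturally in $I$, with the product of a copy of $X_1$ for each $i\in I$ and a copy of $X_0\simeq*$ for each $i\notin I$.
\end{observation}

We need two standard facts of Reedy theory.
\begin{enumerate}
\item[(R1)] An object $X$ of $\Fun(\Delta^{\op}_{\le k},\cP)$ is the colimit of its skeleta. Here $\sk_0X$ is constant at $X_0$, and $\sk_{q-1}X\to\sk_qX$ is a pushout of $b_q\boxdot(L_qX\to X_q)$ \cite[\S6]{RV}. Simplicial sets are restricted to $\Delta_{\le k}$, and objects of $\cP$ are regarded as constant diagrams.
\item[(R2)] For finite $k$, the space of extensions of $X$ to $\Delta_{\le k+1}^{\op}$ is the space of factorizations $L_{k+1}X\to X_{k+1}\to X(\partial\Delta^{k+1})$ of the canonical map \cite[A.2.9.14--A.2.9.16]{HTT}.
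\end{enumerate}

\section{Eckmann--Hilton argument for truncated monoids}\label{sec:EH}

\subsection{Connectivity of fat wedges}

\begin{theorem}\label{thm:EH}
Let $1\le k\le\infty$. If $\cC$ is $\ell$-wise $d$-connected, then $\Mon_k(\cC)$ is $\ell$-wise $(d+\min(k-1,\ell))$-connected.
\end{theorem}

\begin{proof}
Let $X^{(1)},\dots,X^{(p)}\in\Mon_k(\cC)$ with $p>\ell$, and let $f$ be a $(d+\min(k-1,\ell))$-truncated morphism of $\Mon_k(\cC)$. Working in $\Fun(\Delta_{\le k}^{\op},\cP)$, we must show that
\[
(*\to X^{(1)})\boxdot\cdots\boxdot(*\to X^{(p)})\ \perp\ f .
\]
By (R1) and Observation~\ref{obs:latching}, each $*\to X^{(j)}$ is a sequential composite of pushouts of maps $b_q\boxdot w_q$, where $q\ge1$ and $w_q$ is a fat wedge inclusion of $\cC$ with $q$ factors. Decomposing one variable at a time, we are reduced to showing that $u\boxdot w\perp f$, where
\[
u=b_{q_1}\boxdot\cdots\boxdot b_{q_p},\qquad q_j\ge1,
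\]
and $w$ is a fat wedge inclusion of $\cC$ with $q_1+\cdots+q_p>\ell$ factors. By adjunction this is equivalent to $w\perp f^u$. Since $\min(k,p)-1\ge\min(k-1,\ell)$, Proposition~\ref{prop:matching}(3) shows that $f^u$ is $d$-truncated. Hence $w\perp f^u$ by hypothesis.
\end{proof}

\subsection{Extending truncated monoids}

\begin{theorem}\label{thm:extend}
Let $1\le k<j\le\infty$. If $\cC$ is a $k$-wise $d$-connected $(d+k)$-category, then restriction $\Mon_j(\cC)\to\Mon_k(\cC)$ is an equivalence.
\end{theorem}

\begin{proof}
The hypotheses persist when $k$ is increased, and $\Mon_\infty(\cC)=\lim_j\Mon_j(\cC)$. So we may take $j=k+1$. The hypotheses also pass to $\Fun(\Delta^1,\cC)$, where they can be checked objectwise. It thus suffices to show that every $X\in\Mon_k(\cC)$ has a contractible space of extensions to $\Mon_{k+1}(\cC)$.

An extension with values in $\cP$ belongs to $\Mon_{k+1}(\cC)$ exactly when the composite $X_{k+1}\to X(\partial\Delta^{k+1})\to X_1^{k+1}$ is an equivalence. By (R2), the space of such extensions is the space of lifts in
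\[
\begin{tikzcd}
L_{k+1}X\ar[r]\ar[d] & X(\partial\Delta^{k+1})\ar[d]\\
X_1^{k+1}\ar[r,equal]\ar[ur,dashed] & X_1^{k+1}.
\end{tikzcd}
\]
The left map is a fat wedge inclusion with $k+1$ factors, by Observation~\ref{obs:latching}. By Observation~\ref{obs:horn}, the right map is $f^h$ for $f\colon X\to*$ and $h\colon\Lambda^{k+1}_1\to\Delta^{k+1}$. Since $f$ is $(d+k-1)$-truncated, $f^h$ is $d$-truncated by Proposition~\ref{prop:matching}(2). So the space of lifts is contractible.
\end{proof}

\subsection{Comparison with arity restricted $\infty$-operads}

We now check that truncated monoids are the algebras over $\bA_k$ as defined in \cite{DL} and used in \cite{Liu}. No connectivity estimate enters here.

By \cite[Theorem 1.2]{DL}, restriction of unital $\infty$-operads to arities at most $k$ has fully faithful left and right adjoints. We obtain adjoint endofunctors $\Lk\dashv\Rk$ and maps $\Lk\cO\to\cO\to\Rk\cO$ that are equivalences on colors and on operations of arity at most $k$. By definition $\bA_k=\Lk\bE_1$. For a finite family of colors $X_J=(X_i)_{i\in J}$, inserting units gives an equivalence \cite[Corollary 5.18]{DL}
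\begin{equation}\label{eq:Rk}
\Mul_{\Rk\cO}(X_J;Y)\simeq\lim_{I\subset J,\ |I|\le k}\Mul_\cO(X_I;Y).
\end{equation}

Let $\Delta^{\op}\to\Fin_*$ be the usual functor $[q]\mapsto\langle q\rangle$, and call subinterval inclusions inert. For an $\infty$-operad $\pi\colon\cO^\otimes\to\Fin_*$, let $S_k(\cO)$ be the space of functors $\Delta_{\le k}^{\op}\to\cO^\otimes$ over $\Fin_*$ that preserve inert maps. We use two standard natural equivalences:
\begin{equation}\label{eq:standard}
\Hom(\bE_1,\cO)\simeq S_\infty(\cO),\qquad S_k(\cC^\times)\simeq\Mon_k(\cC)^\simeq .
\end{equation}
The first is \cite[Theorem 2.3.3.23 and Proposition 4.1.2.11]{HA}. The second is the identification of algebras with monoids \cite[Proposition 5.1]{CH}, for the cartesian pattern $\Delta^{\op}_{\le k}$.

\begin{proposition}\label{prop:model}
For $1\le k\le\infty$ there is an equivalence $\Alg_{\bA_k}(\cC)\simeq\Mon_k(\cC)$, compatible with restriction in $k$.
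\end{proposition}

\begin{proof}
The functor $S_k$ sees only arities at most $k$. So the canonical functor $\Delta^{\op}_{\le k}\to\bE_1^\otimes$ lifts uniquely to $\bA_k^\otimes$. Restriction along the lift defines the comparison functor, compatibly in $k$. It suffices to show that
\[
\Hom(\bA_k,\cO)\to S_k(\cO)
\]
is an equivalence for unital $\cO$, since we can then take $\cO=\cC^\times$ and $\cO=\Fun(\Delta^1,\cC)^\times$. By \eqref{eq:standard} we may assume $k<\infty$. Both sides invert $\cO\to\Rk\cO$, so we may also assume $\cO=\Rk\cO$. The map is then the restriction $S_\infty(\cO)\to S_k(\cO)$, and we show that $\pi$-left Kan extension is its inverse.

Fix $F\in S_k(\cO)$ and $q>k$, and put $X=F([1])$. Surjections $[q]\to[j]$ with $j\le k$ are cofinal in the category indexing the Kan extension at $[q]$. As in Observation~\ref{obs:latching}, they form the poset of subsets $I\subset\underline q$ with $|I|\le k$. The $q$ edges of the spine define a cone from the resulting diagram to $(X,\dots,X)\in\cO^\otimes_{\langle q\rangle}$. Its leg at $I$ is the identity in each slot belonging to $I$. Such maps are $\pi$-Cartesian because $\cO$ is unital, so this is the cone $(X)_{i\in I}\to(X)_{i\in\underline q}$ given by inserting units.

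This cone is a $\pi$-colimit. By the product decomposition of mapping spaces in $\cO^\otimes$, the assertion is that
\[
\Mul_\cO\big((X)_{i\in J};Y\big)\to\lim_{I\subset\underline q,\ |I|\le k}\Mul_\cO\big((X)_{i\in I\cap J};Y\big)
\]
is an equivalence for all $J\subset\underline q$ and all colors $Y$. The functor $I\mapsto I\cap J$ is right adjoint to the inclusion of the subsets of $J$ of size at most $k$, hence cofinal. So the assertion is \eqref{eq:Rk}.

Thus the $\pi$-left Kan extension of $F$ exists. For any extension $\overline F$ of $F$ to $\Delta^{\op}$ over $\Fin_*$, the Segal map $\overline F([q])\to(X,\dots,X)$ is a map of cones. Hence $\overline F$ is a $\pi$-left Kan extension exactly when its Segal maps are equivalences, that is, when it preserves inert maps. By the uniqueness of relative Kan extensions \cite[Proposition 4.3.2.15]{HTT}, the map $S_\infty(\cO)\to S_k(\cO)$ is an equivalence.
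\end{proof}

\section{$\bE_n$-algebras in $m$-categories}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1\le k_1,\dots,k_n\le\infty$, and suppose that their least value $k_{\min}$ occurs $r$ times. Put $\cA=\bA_{k_1}\otimes\cdots\otimes\bA_{k_n}$ and
\[
d(\ell)=\sum_{i=1}^n\min(k_i-1,\ell)-2 .
\]
\begin{enumerate}
\item If $k_i<j\le\infty$, the map out of $\cA$ induced by $\bA_{k_i}\to\bA_j$ is a $d(k_i)$-equivalence.
\item The map $\cA\to\bE_n$ is an $(nk_{\min}-2-r)$-equivalence.
\item For every complete $\infty$-category $\cE$ and every integer $\ell\ge1$, the $\infty$-category $\Alg_\cA(\cE)$ is $\ell$-wise $d(\ell)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:model},
\[
\Alg_\cA(\cE)\simeq\Mon_{k_1}\Mon_{k_2}\cdots\Mon_{k_n}(\cE_*).
\]
Since $\cE_*$ is $\ell$-wise $(-2)$-connected, $n$ applications of Theorem~\ref{thm:EH} give (3).

For (1), we may take $i=1$. Put $k=k_1$ and $D=d(k)$. If $D=-2$ there is nothing to prove. If $D=-1$, then some factor of $\cA$ has a binary operation. The source and the target then have operations of every arity, so the map is a $(-1)$-equivalence. Now let $D\ge0$, and put
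\[
\cC=\Mon_{k_2}\cdots\Mon_{k_n}\big((\cS_{\le D})_*\big).
\]
This is a $(D+1)$-category, and it is $k$-wise $(D-k+1)$-connected by Theorem~\ref{thm:EH}. So $\Mon_j(\cC)\to\Mon_k(\cC)$ is an equivalence by Theorem~\ref{thm:extend}, and Lemma~\ref{lem:detect} gives (1).

For (2), raise the finite $k_i$ to $\infty$ one at a time. The function $d$ is nondecreasing in $\ell$ and in each $k_i$, so by (1) every step is a $d(k_{\min})$-equivalence, where $d$ refers to the original tuple. We end at $\bE_1^{\otimes n}\simeq\bE_n$, and
\[
d(k_{\min})=r(k_{\min}-1)+(n-r)k_{\min}-2=nk_{\min}-2-r.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Part (2) is Theorem~\ref{thm:A}. We compare the other two parts with the statement in \cite[\S5]{Liu}.

Part (3) there asserts that, for algebras in an $m$-topos, the maps $\colim_{|I|\le\ell}\prod_{i\in I}X_i\to\prod_iX_i$ are $\min(nk_{\min}-2-r,\,n\ell-2)$-connected. Adding the subsets $I$ one at a time writes such a map as a composite of pushouts of fat wedge inclusions with more than $\ell$ factors. Moreover $d(\ell)=n\ell-2$ for $\ell<k_{\min}$, and $d(\ell)\ge nk_{\min}-2-r$ otherwise. So our part (3) implies that assertion.

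The two versions of part (1) agree when $k_i=k_{\min}$. When $k_i>k_{\min}$ we have
\[
d(k_i)\ge k_i+(n-1)k_{\min}-3-r,
\]
and the right side is the bound that the computation in \cite{Liu} produces. The statement printed there has $-2$ in place of $-3$, which is too strong. For $(k_1,k_2)=(2,1)$ it would make $\bA_2\to\bA_3$ a $0$-equivalence, so that every unital multiplication on a set would be associative. This slip does not affect Theorem~\ref{thm:A}.
\end{remark}

\begin{corollary}
Let $n\ge1$ and $m\ge-1$, and put $k=\lfloor\frac{m+1}{n}\rfloor+1$ and $s=nk-m-1$.\footnote{The formula for $k$ is printed with a ceiling in \cite{Liu}. The floor is what agrees with the table given there.} For every symmetric monoidal $m$-category $\mathcal V$, not necessarily Cartesian, restriction gives an equivalence
\[
\Alg_{\bE_n}(\mathcal V)\simeq\Alg_{\bA_{k+1}^{\otimes(n-s)}\otimes\bA_k^{\otimes s}}(\mathcal V).
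\]
\end{corollary}

\begin{proof}
We have $1\le s\le n$ and $nk-2-s=m-1$, so the map of $\infty$-operads is an $(m-1)$-equivalence by Theorem~\ref{thm:main}(2). Algebras in an $m$-category depend only on the $(m-1)$-truncation of the $\infty$-operad \cite[\S3]{SY}.
\end{proof}

\begin{example}
Let $\cC=\Mon_2(\mathrm{Set}_*)$ be the category of sets with a unital multiplication. It is a $1$-category, and Theorem~\ref{thm:EH} says that it is $2$-wise $(-1)$-connected. Theorem~\ref{thm:extend} then says that every unital multiplication on an object of $\cC$ is associative. This is the associativity statement in the classical Eckmann--Hilton argument.
\end{example}

\end{document}
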